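\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Price Equilibrium with Search and Discovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies price competition when consumers discover and inspect products in costly stages and learn prices at the last one. I show that if tastes are log-concave, every price that satisfies a seller's first-order condition is a global best response. This holds for any number of sellers and stages, any differences in quality and marginal cost, and correlated prior tastes that direct search. It yields an equilibrium in pure strategies, and thus a counterpart of the Caplin--Nalebuff theorem for search markets. For identical sellers, I also prove existence and uniqueness of the symmetric equilibrium when consumers differ in their search costs.
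\end{abstract}

\section{Introduction}

Prices in differentiated markets are usually derived from sellers' first-order conditions. With fully informed consumers, a theorem of \citet{CN} justifies this practice: if tastes have a log-concave distribution, profits are quasi-concave and a pure-strategy equilibrium exists. Markets with search have lacked a theorem of comparable scope. I provide one for a model that contains random search, directed search, and the search and discovery problem of \citet{G}, who left its equilibrium analysis open.

Take a household that wants to buy a car. It starts with opinions about brands, and these are correlated, because a household that likes one small car tends to like others. Visiting a dealer shows what is in stock. Only a test drive and a quote then settle how good the car is and what it costs. The dealer therefore meets very different customers. Some would move on if the quote were slightly higher. Others have already rejected the alternatives and would pay much more. This mixture need not produce a log-concave demand, even if every component of tastes is log-concave. A price that is optimal against small changes could then be beaten by a large increase that abandons the first group and exploits the second.

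This difficulty goes back to \citet{W} and \citet{AR}. \citet{Li} recently resolved it for their model, where identical sellers are visited in random order by ex ante identical consumers who learn everything in one visit. Much of the later literature departs from exactly these assumptions. Consumers use prior information to direct their search, they learn about products in several steps, and their search costs differ. The contribution of this paper is to show that log-concavity delivers an equilibrium in each of these cases.

First, I prove that a seller's demand never exceeds its exponential tangent at the price that consumers expect (Theorem \ref{th:tangent}). Hence, the first-order condition is sufficient. The result allows for any number of search stages and any jointly log-concave distribution of prior tastes, including normal random coefficients. It holds at all expected prices and places no restriction on the size of search costs. Second, I use it to prove that a pure-strategy equilibrium exists in which all sellers are active (Theorem \ref{th:exist}). Third, I consider finitely many identical sellers and consumers whose discovery costs have a log-concave density, and show that there is a unique symmetric pure-strategy equilibrium with trade (Theorem \ref{th:costs}).

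These results have several implications. When consumers share the same costs, the symmetric price rises with the cost of every stage, and mixed strategies do not add further symmetric equilibria. When sellers are discovered in a fixed order, there is an equilibrium in which prices increase with position. The timing of price information also matters: if prices are already shown at discovery, a symmetric pure-strategy equilibrium can fail to exist.

Section 2 reviews earlier work and Section 3 describes the market. Section 4 gives the two general theorems, together with extensions and limitations. Section 5 treats identical sellers, and Section 6 concludes. All proofs are in the appendix.

\section{Related Literature}

The consumer's side of the model is known. Reservation value policies are due to \citet{Wz}, and extend to several stages through the branching bandits of \citet{KO}. The reduction of purchases to a static choice is due to \citet{KWW}, \citet{A} and \citet{CDK}. \citet{G} extends both results to discovery, and \citet{Zh} to general search trees. I take these results as given.

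On the sellers' side, \citet{CN} derive existence under full information from the theorem of \citet{P}. \citet{Q} shows that, with independent valuations, log-concave distribution and survival functions are enough. With search, \citet{AR} establish existence under conditions that go beyond log-concavity, such as an increasing density.

The closest result is that of \citet{Li}, who proves existence in the symmetric one-stage model when the distribution and survival functions are both log-concave. In that model, this assumption is weaker than mine. However, the result cannot be applied to directed or multi-stage search by treating effective values as match values. The distribution function of effective values need not be log-concave \citep{CDK}, and a hidden price change does not shift them uniformly. \citet{HMP} and \citet{CDK} study directed search with prior tastes that are independent across sellers. \citet{Zh} studies pricing with two stages, focusing on infinitely many sellers. \citet{MSW17} treat heterogeneous search costs, also with infinitely many sellers. In that limit consumers never return to a seller, which removes the second group of customers described above. \citet{MSW23} estimate a model with prior tastes and hidden prices. To my knowledge, log-concavity was not known to suffice with finitely many sellers and any one of prior tastes, several stages, or heterogeneous costs.

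Besides Pr\'ekopa's theorem and total positivity \citep{K}, the proofs borrow three ideas. Lemma \ref{lem:product} uses a covariance identity of \citet{EJ}. Lemma \ref{lem:verify} is a relative of the closure of increasing hazard rates under convolution \citep{BMP}. With one stage, the condition of Lemma \ref{lem:criterion} is a covariance bound of the kind used by \citet{MO}.

\section{The Search and Discovery Market}

There are $n\geq2$ sellers with constant marginal costs $\gamma_j$, and a unit mass of risk-neutral consumers with unit demand. A consumer values product $j$ at
\[
a_j+x_{j1}+\dots+x_{jk},
\]
and his utility is this valuation less the price and his search costs. An outside option, if there is one, gives $a_0$.

The consumer knows his \emph{prior tastes} $\boldsymbol a=(a_0,\dots,a_n)$ from the outset. Their distribution in the population is log-concave, meaning that it has a log-concave density on some affine subspace, which may be a single point. This covers fixed quality differences, normal random coefficients on product characteristics, logit shocks, and sums of these.

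The other components are revealed in $k\geq1$ successive stages. Stage $\ell$ of product $j$ costs $c_\ell>0$ and reveals $x_{j\ell}$. The last stage also reveals the price. The consumer may switch between products at any time, has free recall, and can buy a product once all its stages are complete. The $x_{j\ell}$ are independent of each other and of $\boldsymbol a$, and $x_{j\ell}$ is a realization of a random variable $X_\ell$ with log-concave density $f_\ell$. Except in Proposition \ref{pr:rough}, the densities are \emph{regular}: they are positive and have a bounded continuous derivative. Normal, logistic and Gumbel densities are regular.

I refer to the first stage as \emph{discovery}. With $k=1$ the consumer faces the problem of \citet{Wz}. With $k=2$ he faces the search and discovery problem, with one product per discovery and one discovery technology per seller. If prior tastes and expected prices are the same for all sellers, undiscovered products are indistinguishable, as in the baseline model of \citet{G}.

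\subsection{Search and Demand}

Consumers expect prices $\boldsymbol p=(p_1,\dots,p_n)$, and seller $j$ charges $p_j+\Delta_j$. As is standard, observing a deviation does not change what consumers expect of other sellers. Starting from $V_k=X_k$, define numbers $\xi_\ell$ and random variables $V_\ell$ by
\begin{equation}\label{eq:rec}
\E\left[(V_\ell-\xi_\ell)^+\right]=c_\ell,\qquad V_{\ell-1}=X_{\ell-1}+\min\{\xi_\ell,V_\ell\}.
\end{equation}
The \emph{discovery value} is $z=\xi_1$. Write $V=V_1$ and $W=\min\{z,V\}$. Let $V(\Delta)$ be the variable obtained when $X_k$ is replaced by $X_k-\Delta$ and all $\xi_\ell$ are held fixed. A superscript denotes a seller's copy of these variables.

Stage $\ell$ of product $j$ has reservation value $a_j-p_j+x_{j1}+\dots+x_{j,\ell-1}+\xi_\ell$. The reservation value of a purchase, or of the outside option, is its payoff. Always taking the available action with the largest reservation value is optimal, however ties are broken \citep{KO,KWW,G}. I let consumers break ties by a \emph{priority rule} $\pi$, which is a random ordering of the alternatives that is independent of valuations.

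The smallest reservation value on the way to buying $j$ is its \emph{effective value}
\[
w_j=a_j-p_j+\min\{z,V^j(\Delta_j)\},\qquad w_0=a_0 .
\]
The consumer ends up with the alternative whose effective value is largest, with ties resolved by priority. Indeed, while this alternative is available, he never takes the action that defines the effective value of any other.

For seller $i$, define the \emph{threshold}
\[
M=\max_{j\neq i}w_j-a_i+p_i ,
\]
where the maximum includes the outside option and rivals charge their expected prices. Product $i$ is discovered if $M<z$, or if $M=z$ and $i$ wins the tie. Up to a null event, it is bought if it is discovered and $V^i(\Delta)>M$. Let $\mu_i$ be the distribution of $M$ restricted to the event that $i$ is discovered. Demand at the price $p_i+\Delta$ is
\begin{equation}\label{eq:demand}
D_i(\Delta)=\int Q(m,\Delta)\dd\mu_i(m),\qquad Q(m,\Delta)=\Pb(V(\Delta)>m).
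\end{equation}
Throughout, $H$ is the distribution function of $V$ and $S=1-H$. The price sensitivity of consumers with threshold $m$ is
\[
\eta(m)=-\partial_\Delta\log Q(m,\Delta)\big|_{\Delta=0}.
\]
It is positive and nondecreasing. For $k=1$, it is the hazard rate of $X_1$.

An \emph{equilibrium} consists of prices $\boldsymbol p$ and a priority rule $\pi$ such that, for every $i$, $\Delta=0$ maximizes the profit $(p_i+\Delta-\gamma_i)D_i(\Delta)$.

\section{Equilibrium Prices}

Let $\kappa_i=-D_i'(0)/D_i(0)$ be the semi-elasticity of demand at the expected price. The first main result bounds the whole demand curve by this one number.

\begin{theorem}\label{th:tangent}
Fix any expected prices and any priority rule. If $D_i(0)>0$, then
\begin{equation}\label{eq:tangent}
D_i(\Delta)\leq D_i(0)\,e^{-\kappa_i\Delta}\qquad\text{for all }\Delta\in\mathbb R .
\end{equation}
Consequently, $p_i$ maximizes seller $i$'s profit if and only if $(p_i-\gamma_i)\kappa_i=1$.
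\end{theorem}

The proof rests on three observations. First, \eqref{eq:tangent} follows from a condition on the distribution of thresholds that involves only the market at $\Delta=0$. This is important because demand need not be log-concave at other prices.

Second, reservation values cap a rival's effective value. The probability mass that accumulates at these caps is what destroys log-concavity. However, the same caps determine who visits seller $i$, so that no visitor has a price sensitivity above $\lambda=\eta(z)$. The two effects match: subtracting an independent exponential variable with rate $\lambda$ from $W$ restores a log-concave distribution function, and this is all that the first step requires.

Third, this weaker form of log-concavity survives taking the maximum over sellers and averaging over correlated prior tastes. This step extends the aggregation argument of \citet{CN}.

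The second main result provides prices that satisfy all first-order conditions. Its assumption ensures that, at any expected prices, some consumers are willing to start searching.

\begin{theorem}\label{th:exist}
Suppose that there is no outside option, or that $a_i-a_0$ is unbounded above for every $i$. Then there is a pure-strategy equilibrium in which every seller has positive demand. If marginal costs are equal and the distribution of $\boldsymbol a$ is symmetric across sellers, there is such an equilibrium with equal prices.
\end{theorem}

For empirical work, the theorems justify the usual treatment of the supply side. Given estimated demand, the marginal costs $\gamma_i=p_i-1/\kappa_i$ make observed prices an equilibrium, rather than merely a stationary point. In counterfactuals the first-order conditions have a solution, and every solution is an equilibrium.

\subsection{Extensions}

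\textbf{Other densities:} Regularity is not essential for Theorem \ref{th:tangent}. In particular, the bound also holds for uniform and exponential valuations.

\begin{proposition}\label{pr:rough}
For arbitrary log-concave densities, $D_i(0)>0$ implies that \eqref{eq:tangent} holds for some $\kappa_i\geq0$. If $D_i$ is differentiable at zero, then $\kappa_i=-D_i'(0)/D_i(0)$.
\end{proposition}

\textbf{Posted prices:} If consumers see all prices before searching, as in \citet{CDK}, a price cut also attracts visitors. A pure-strategy equilibrium then requires sufficiently dispersed prior tastes. The same tools give an explicit condition that allows these tastes to be correlated.

\begin{proposition}\label{pr:posted}
Let prices be observed before search. Suppose $a_j=b_j+\sigma\varepsilon_j$ for $j\geq1$, where $(a_0,b_1,\dots,b_n)$ is log-concave and the $\varepsilon_j$ are standard Gumbel or logistic variables, independent of each other and of everything else. If $\sigma\geq H(z)/\eta(z)$, then every seller's demand is log-concave in his own price.
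\end{proposition}

For example, if $k=1$ and $X_1$ is Gumbel or logistic with scale at most $\sigma$, the condition holds at every search cost.

\subsection{Limitations}

The first limitation is that the price is revealed last. This assumption cannot be dropped.

\begin{proposition}\label{pr:fail}
Suppose instead that the price is revealed at discovery. Then there are markets with two identical sellers, $k=2$, and regular log-concave densities that have no equilibrium with equal prices and a uniformly random priority rule.
\end{proposition}

The second limitation is that the distributions $f_\ell$ and costs $c_\ell$ are the same for all sellers, and that each discovery reveals a single product. Finally, Theorem \ref{th:exist} does not assert uniqueness. Expectations about prices can be self-fulfilling \citep{A}, as a comparison of Theorem \ref{th:costs} and Proposition \ref{pr:rank} below illustrates.

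\section{Search Costs and Rankings}

Now let sellers be identical, with $a_j=0$ and $\gamma_j=0$ for $j\geq1$. The outside option is a constant $u_0$, where $u_0=-\infty$ means that there is none. An equilibrium is \emph{symmetric} if all sellers use the same strategy and are ordered uniformly at random.

\subsection{Heterogeneous Costs}

Suppose that $c_1$ varies across consumers, independently of valuations. The discovery value is then a random variable $Z$, whereas $V$ and $\eta$ are unaffected. Let $\bar z\leq\infty$ be the upper end of the support of $Z$. The market does not collapse if
\begin{equation}\label{eq:trade}
(\bar z-u_0)\,\eta(\bar z)>1 ,
\end{equation}
which is understood to hold if $\bar z=\infty$ or $u_0=-\infty$. Let $V^{(1)}\geq V^{(2)}$ be the two largest of $V^1,\dots,V^n$.

\begin{theorem}\label{th:costs}
Suppose that $c_1$ has a log-concave density or is constant, and that \eqref{eq:trade} holds. For every $n\geq2$, there is exactly one symmetric pure-strategy equilibrium with trade. Its price $p^*$ solves
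\begin{equation}\label{eq:price}
\frac1p=\E\Big[\eta\big(\min\{Z,\max\{u_0+p,V^{(2)}\}\}\big)\;\Big|\;\min\{Z,V^{(1)}\}>u_0+p\Big]
\end{equation}
and is nonincreasing in $n$.
\end{theorem}

This result does not follow from Theorem \ref{th:tangent}, because consumers with different costs have different tangents. Instead, the proof uses that a buyer's threshold is the smaller of two independent variables. One is the threshold with infinitely many sellers, and the other is the threshold with free discovery. The condition behind \eqref{eq:tangent} holds for each of them and is preserved by taking the minimum. This argument relies on symmetry, and I do not extend it to heterogeneous prior tastes.

With a common cost and one stage, uniqueness of the solution to \eqref{eq:price} is known; see \citet{Li} and the references there. The next result also rules out price dispersion.

\begin{proposition}\label{pr:statics}
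Suppose that all consumers have the same costs, $u_0$ is finite, and \eqref{eq:trade} holds. Then $p^*$ is nondecreasing in each $c_\ell$ as long as \eqref{eq:trade} continues to hold. Moreover, it remains the only symmetric equilibrium with trade when sellers may randomize.
\end{proposition}

\subsection{Rankings}

Suppose finally that consumers must discover the sellers in the order $1,\dots,n$, as on a product list. For one stage and uniform valuations, \citet{AVZ} and \citet{Zhou} find that sellers who are visited earlier charge less. This pattern holds generally.

\begin{proposition}\label{pr:rank}
Under the assumptions of Proposition \ref{pr:statics}, the ranked market has an equilibrium in which all sellers have positive demand and $p_1\leq\dots\leq p_n$. The inequalities are strict if $\eta$ is strictly increasing. Consumers would follow the ranking even if they were free to depart from it.
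\end{proposition}

A seller with an early position meets more consumers who can still discover other products. These consumers are the most price sensitive, so he charges less.

\section{Conclusion}

Search destroys the log-concavity of demand, but when prices are learned on inspection it preserves the property that matters for equilibrium: demand stays below its exponential tangent at the expected price. First-order conditions can therefore be used in models of directed search and of search and discovery under the log-concavity assumption that is customary without search. It remains open whether the same holds when one discovery reveals several products, or when inspecting one product is informative about others.

\begin{thebibliography}{99}\small
\bibitem[Anderson and Renault(1999)]{AR} Anderson, S. P. and R. Renault (1999). Pricing, product diversity, and search costs: A Bertrand--Chamberlin--Diamond model. \emph{RAND Journal of Economics} 30, 719--735.
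\bibitem[Armstrong(2017)]{A} Armstrong, M. (2017). Ordered consumer search. \emph{Journal of the European Economic Association} 15, 989--1024.
\bibitem[Armstrong et~al.(2009)]{AVZ} Armstrong, M., J. Vickers, and J. Zhou (2009). Prominence and consumer search. \emph{RAND Journal of Economics} 40, 209--233.
\bibitem[Barlow et~al.(1963)]{BMP} Barlow, R. E., A. W. Marshall, and F. Proschan (1963). Properties of probability distributions with monotone hazard rate. \emph{Annals of Mathematical Statistics} 34, 375--389.
\bibitem[Caplin and Nalebuff(1991)]{CN} Caplin, A. and B. Nalebuff (1991). Aggregation and imperfect competition: On the existence of equilibrium. \emph{Econometrica} 59, 25--59.
\bibitem[Choi et~al.(2018)]{CDK} Choi, M., A. Y. Dai, and K. Kim (2018). Consumer search and price competition. \emph{Econometrica} 86, 1257--1281.
\bibitem[Efron and Johnstone(1990)]{EJ} Efron, B. and I. M. Johnstone (1990). Fisher's information in terms of the hazard rate. \emph{Annals of Statistics} 18, 38--62.
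\bibitem[Greminger(2022)]{G} Greminger, R. P. (2022). Optimal search and discovery. \emph{Management Science} 68, 3904--3924.
\bibitem[Haan et~al.(2018)]{HMP} Haan, M. A., J. L. Moraga-Gonz\'alez, and V. Petrikait\.e (2018). A model of directed consumer search. \emph{International Journal of Industrial Organization} 61, 223--255.
\bibitem[Karlin(1968)]{K} Karlin, S. (1968). \emph{Total Positivity}. Stanford University Press.
\bibitem[Keller and Oldale(2003)]{KO} Keller, G. and A. Oldale (2003). Branching bandits: A sequential search process with correlated pay-offs. \emph{Journal of Economic Theory} 113, 302--315.
\bibitem[Kleinberg et~al.(2016)]{KWW} Kleinberg, R., B. Waggoner, and E. G. Weyl (2016). Descending price optimally coordinates search. \emph{ACM Conference on Economics and Computation}.
\bibitem[Li(2026)]{Li} Li, Y. (2026). Equilibrium existence in oligopoly pricing and consumer search. arXiv:2610.34578.
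\bibitem[Menz and Otto(2013)]{MO} Menz, G. and F. Otto (2013). Uniform logarithmic Sobolev inequalities for conservative spin systems with super-quadratic single-site potential. \emph{Annals of Probability} 41, 2182--2224.
\bibitem[Moraga-Gonz\'alez et~al.(2017)]{MSW17} Moraga-Gonz\'alez, J. L., Z. S\'andor, and M. R. Wildenbeest (2017). Prices and heterogeneous search costs. \emph{RAND Journal of Economics} 48, 125--146.
\bibitem[Moraga-Gonz\'alez et~al.(2023)]{MSW23} Moraga-Gonz\'alez, J. L., Z. S\'andor, and M. R. Wildenbeest (2023). Consumer search and prices in the automobile market. \emph{Review of Economic Studies} 90, 1394--1440.
\bibitem[Pr\'ekopa(1973)]{P} Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Scientiarum Mathematicarum} 34, 335--343.
\bibitem[Quint(2014)]{Q} Quint, D. (2014). Imperfect competition with complements and substitutes. \emph{Journal of Economic Theory} 152, 266--290.
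\bibitem[Weitzman(1979)]{Wz} Weitzman, M. L. (1979). Optimal search for the best alternative. \emph{Econometrica} 47, 641--654.
\bibitem[Wolinsky(1986)]{W} Wolinsky, A. (1986). True monopolistic competition as a result of imperfect information. \emph{Quarterly Journal of Economics} 101, 493--511.
\bibitem[Zhang(2026)]{Zh} Zhang, Y. (2026). Nested search. arXiv:2602.03720.
\bibitem[Zhou(2011)]{Zhou} Zhou, J. (2011). Ordered search in differentiated markets. \emph{International Journal of Industrial Organization} 29, 253--262.
\end{thebibliography}

\appendix
\section*{Appendix}

Two standard facts are used throughout.
\begin{itemize}
\item[(P)] If $u(x,y)$ is log-concave and $Y$ has a log-concave distribution, then $\E[u(x,Y)]$ is log-concave in $x$ \citep{P}.
\item[(T)] Let $f$ be a positive log-concave density. For $t<t'$, the ratio $f(m-t')/f(m-t)$ is nondecreasing in $m$. Hence, for any weight $w\geq0$, the mean of a monotone function under the density proportional to $f(m-t)w(t)$ is monotone in $m$, in the same direction \citep{K}.
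\end{itemize}

\section{Proofs of the Theorems}

\subsection{Theorem \ref{th:tangent}}

Define
\[
J=-\partial_\Delta Q,\qquad B=\partial_\Delta Q-\partial_mQ,\qquad \eta(m,\Delta)=J/Q .
\]
When the second argument is omitted, $\Delta=0$. Thus $H'=J+B$. Here, $J$ is the density of consumers who are indifferent about buying at the observed price, and $B$ is the density of those who are indifferent about undertaking one of the stages $2,\dots,k$. By regularity and the recursion below, $J$ is positive, and $Q$, $J$ and $B$ are bounded with bounded continuous derivatives.

\begin{lemma}\label{lem:own}
\emph{(a)} $B\geq0$, and $\eta(m,\Delta)$ is nondecreasing in $m$.

\emph{(b)} For all $m$ and $m'$, $B(m,\Delta)/Q(m',\Delta)$ is nonincreasing in $\Delta$.

\emph{(c)} At $\Delta=0$, $B/J$ is nondecreasing, and $(J'+\theta B)/J$ is nonincreasing for every finite $\theta\in[0,\sup_m\eta(m)]$.

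\emph{(d)} At $\Delta=0$, $J'/J\leq H'/H$. Hence, $J/H$ is nonincreasing.
\end{lemma}

\begin{proof}
I prove (a)--(c) for each $V_\ell$ in place of $V$, by backward induction. Note that (b) is equivalent to $-\partial_\Delta B(m,\Delta)\geq\eta(m',\Delta)B(m,\Delta)$. For $\ell=k$ we have $J=f_k(m+\Delta)$ and $B=0$, so the claims follow from log-concavity of $f_k$.

For the induction step, let tildes denote stage $\ell+1$. Put $f=f_\ell$, $\xi=\xi_{\ell+1}$ and $Lu(m)=\int_{-\infty}^{\xi}f(m-t)u(t)\dd t$. Then $(Lu)'=Lu'-f(m-\xi)u(\xi)$, and \eqref{eq:rec} gives
\[
Q=L\tilde Q,\qquad J=L\tilde J,\qquad B=L\tilde B+f(m-\xi)\tilde Q(\xi,\Delta).
\]
Thus $\eta(m,\Delta)$ is the mean of $\tilde\eta(t,\Delta)$ under the weights $f(m-t)\tilde Q(t,\Delta)$ on $t<\xi$. By (T) it is nondecreasing in $m$, and it is at most $\tilde\eta(\xi,\Delta)$. This gives (a). Claim (b) follows from
\[
-\partial_\Delta B=L(-\partial_\Delta\tilde B)+f(m-\xi)\tilde J(\xi,\Delta)\geq\tilde\eta(\xi,\Delta)B\geq\eta(m',\Delta)B .
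\]
For (c), write
\[
\frac BJ=\frac{L\tilde B}{L\tilde J}+\tilde Q(\xi)\frac{f(m-\xi)}{L\tilde J},\qquad
\frac{J'+\theta B}{J}=\frac{L(\tilde J'+\theta\tilde B)}{L\tilde J}-\big(\tilde\eta(\xi)-\theta\big)\tilde Q(\xi)\frac{f(m-\xi)}{L\tilde J}.
\]
By (T), the first term of each expression inherits its monotonicity from stage $\ell+1$, and $f(m-\xi)/L\tilde J$ is nondecreasing. Since $\theta\leq\tilde\eta(\xi)$, (c) follows.

For (d), fix $s$ and let $j=J'(s)/J(s)$. By (c), $J$ is log-concave and $H'/J$ is nondecreasing, so $H'(t)\leq H'(s)e^{j(t-s)}$ for $t\leq s$. If $j>0$, integration gives $H(s)\leq H'(s)/j$. If $j\leq0$, there is nothing to prove.
\end{proof}

The next lemma reduces the global bound to a condition at $\Delta=0$.

\begin{lemma}\label{lem:criterion}
Let $\mu$ be a nonzero finite measure on $(-\infty,y]$, where $y$ is finite. Define
\[
D(\Delta)=\int Q(m,\Delta)\dd\mu,\qquad \kappa=\frac{\int J\dd\mu}{\int S\dd\mu},\qquad \Gamma(s)=\int_{m\leq s}(\kappa S-H')\dd\mu .
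\]
If $S\dd\mu\geq\Gamma(s)\dd s$ as measures on $(-\infty,y)$, then $D(\Delta)\leq D(0)e^{-\kappa\Delta}$ for all $\Delta$.
\end{lemma}

\begin{proof}
Fix $\Delta>0$ and let
\[
\varphi(m)=\frac{Q(m,\Delta)}{S(m)}=\exp\Big(-\int_0^\Delta\eta(m,u)\dd u\Big).
\]
By Lemma \ref{lem:own}(a) and (b),
\begin{equation}\label{eq:signs}
\varphi'\leq0,\qquad B(m,\Delta)\leq B(m)\varphi(y).
\end{equation}
Differentiating $Q=S\varphi$ in $m$ gives $J(m,\Delta)+B(m,\Delta)=H'\varphi-S\varphi'$. The definition of $\kappa$ gives $\int B(m)\dd\mu=-\int(\kappa S-H')\dd\mu$. Therefore
\begin{align*}
D'(\Delta)+\kappa D(\Delta)&=\int\big[(\kappa S-H')\varphi+B(m,\Delta)+S\varphi'\big]\dd\mu\\
&\leq\int\big[(\kappa S-H')(\varphi-\varphi(y))+S\varphi'\big]\dd\mu\\
&=\int\varphi'S\dd\mu-\int_{-\infty}^{y}\varphi'(s)\Gamma(s)\dd s\;\leq\;0 .
\end{align*}
The last equality is Fubini's theorem, which applies because $\varphi$ is monotone and bounded on $(-\infty,y]$. For $\Delta<0$, both inequalities in \eqref{eq:signs} are reversed, and so are both inequalities in the display. Hence, $e^{\kappa\Delta}D(\Delta)$ is largest at $\Delta=0$.
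\end{proof}

For $\lambda>0$, call a distribution function $K$ \emph{$\lambda$-log-concave} if
\[
\hat K(t)=\int_0^\infty\lambda e^{-\lambda s}K(t+s)\dd s
\]
is log-concave. This is the distribution function obtained by subtracting an independent exponential variable with rate $\lambda$. The right derivative of $\log\hat K$ is $\rho=\lambda(1-K/\hat K)\in[0,\lambda]$, so the definition says that $\rho$ is nonincreasing.

\begin{lemma}\label{lem:class}
Let $K$ be $\lambda$-log-concave.

\emph{(a)} $\mathrm dK\geq\rho K\dd t$.

\emph{(b)} If $w\geq0$ is continuous and $w(t)e^{\lambda t}$ is nondecreasing on $(s,\infty)$, then $\int_{t>s}w\dd K\leq\rho(s)\int_s^\infty wK\dd t$.
\end{lemma}

\begin{proof}
In $K=(1-\rho/\lambda)\hat K$ the first factor is nondecreasing, so $\mathrm dK\geq(1-\rho/\lambda)\dd\hat K=\rho K\dd t$. For (b), first take $w(t)=e^{-\lambda t}1\{t>u\}$ with $u\geq s$. The two integrals equal $e^{-\lambda u}(\hat K(u)-K(u))$ and $e^{-\lambda u}\hat K(u)/\lambda$, and their ratio is $\rho(u)\leq\rho(s)$. Every $w$ in the statement is a nonnegative mixture of such functions.
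\end{proof}

\begin{lemma}\label{lem:rival}
If $0<\lambda\leq\eta(z)/H(z)$, the distribution function of $W$ is $\lambda$-log-concave.
\end{lemma}

\begin{proof}
On $[z,\infty)$ we have $\rho=0$. For $s<z$ we have $\hat K=H+I$ and $\rho=\lambda I/(H+I)$, where
\[
I(s)=\int_s^ze^{-\lambda(t-s)}H'(t)\dd t+e^{-\lambda(z-s)}S(z).
\]
With $r=H'/H$, differentiation gives $\rho'=-(\lambda-\rho)(r-\rho)$. It therefore suffices to show $\rho(s)\leq r(s)$. This is equivalent to $\theta I(s)\leq H'(s)$, where $\theta=\lambda-r(s)$.

We may assume $\theta>0$. Lemma \ref{lem:own}(d) gives $r(s)\geq J(s)/H(s)\geq J(z)/H(z)$. Since $J(z)=\eta(z)S(z)$, it follows that $\theta\leq\eta(z)$. Write $j=J'/J$ and $\beta=B(s)/J(s)$. For $t\geq s$, Lemma \ref{lem:own}(c) and (d) imply
\[
j(t)\leq j(s)\leq\lambda-\theta,\qquad j(t)+\theta\frac{B(t)}{J(t)}\leq\lambda-\theta+\theta\beta .
\]
Consequently,
\[
\theta\frac{H'(t)}{J(t)}\leq\lambda-j(t)+\theta\beta\leq(1+\beta)(\lambda-j(t)).
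\]
Multiplying by $e^{-\lambda(t-s)}J(t)$ and integrating over $[s,z]$ yields
\[
\theta\int_s^ze^{-\lambda(t-s)}H'(t)\dd t\leq(1+\beta)\big(J(s)-e^{-\lambda(z-s)}J(z)\big).
\]
As $\theta S(z)\leq J(z)$, we obtain $\theta I(s)\leq(1+\beta)J(s)=H'(s)$.
\end{proof}

The following lemma allows aggregation over correlated tastes.

\begin{lemma}\label{lem:product}
If $K_1,\dots,K_N$ are $\lambda$-log-concave, then
\[
\Phi(t_1,\dots,t_N)=\int_0^\infty\lambda e^{-\lambda s}\prod_{j}K_j(t_j+s)\dd s
\]
is jointly log-concave on $\mathbb R^N$.
\end{lemma}

\begin{proof}
By (P), convolution with a normal density preserves $\lambda$-log-concavity. As its variance vanishes, $\Phi$ converges pointwise. We may therefore assume that each $K_j$ is positive and smooth with bounded derivatives.

Fix $\boldsymbol t$. Let $\nu$ be the probability density on $s>0$ that is proportional to the integrand, and let $\bar\nu(s)=\int_s^\infty\nu$. Define
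\[
r_j(s)=\frac{K_j'(t_j+s)}{K_j(t_j+s)},\qquad \bar r_j(s)=\frac1{\bar\nu(s)}\int_s^\infty r_j\,\nu .
\]
Apply Lemma \ref{lem:class} to $K_j(t_j+\cdot)$ with $w(s)=e^{-\lambda s}\prod_{l\neq j}K_l(t_l+s)$. This gives
\begin{equation}\label{eq:rbar}
\bar r_j(s)\leq\rho_j(t_j+s)\leq r_j(s).
\end{equation}

Let $A$ be the Hessian of $\log\Phi$ at $\boldsymbol t$. We have $\partial_j\log\Phi(\boldsymbol t+s\boldsymbol 1)=\bar r_j(s)$ and $\bar r_j'=(\bar r_j-r_j)\nu/\bar\nu$. Hence, row $j$ of $A$ sums to $\bar r_j'(0)\leq0$. For $j\neq l$, $A_{jl}$ is the covariance of $r_j$ and $r_l$ under $\nu$. Integrating
\[
(\bar\nu\,\bar r_j\bar r_l)'=-(r_j\bar r_l+\bar r_jr_l-\bar r_j\bar r_l)\,\nu
\]
shows that this covariance equals $\int(r_j-\bar r_j)(r_l-\bar r_l)\nu$, which is nonnegative by \eqref{eq:rbar}. For every vector $\boldsymbol v$, it follows that
\[
\boldsymbol v'A\boldsymbol v=\sum_j\Big(\sum_lA_{jl}\Big)v_j^2-\sum_{j<l}A_{jl}(v_j-v_l)^2\leq0 .\qedhere
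\]
\end{proof}

\begin{lemma}\label{lem:verify}
Let $K$ be $\lambda$-log-concave and $\eta(y)\leq\lambda$. Suppose that $\mu\neq0$ agrees with $\mathrm dK$ below $y$, puts at most as much mass on $y$, and puts none above $y$. Then $\mu$ satisfies the condition of Lemma \ref{lem:criterion}.
\end{lemma}

\begin{proof}
Fix $s<y$ and write $\rho=\rho(s)$, $b=S(s)K(s)$, and
\[
A_-=\int_{m\leq s}S\dd\mu,\qquad A_+=\int_{m>s}S\dd\mu,\qquad C=\int_{m\leq s}H'\dd\mu .
\]
By Lemma \ref{lem:class}(a), it suffices to show that $\Gamma(s)=\kappa A_--C\leq\rho b$. The same lemma and integration by parts give
\begin{equation}\label{eq:low}
C\geq\rho\int_{-\infty}^sK\dd H=\rho(A_--b).
\end{equation}

For $m>s$, let $\bar\eta(m)=\eta(\min\{m,y\})$ and $G(m)=\exp(-\int_s^m\bar\eta)$. Because $\bar\eta$ is nondecreasing and at most $\lambda$, Lemma \ref{lem:class}(b) applies to $w=\bar\eta G$. Since $\int_s^\infty\bar\eta GK\dd m=K(s)+\int_{m>s}G\dd K$, it yields
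\[
\int_{m>s}(\bar\eta-\rho)G\dd K\leq\rho K(s).
\]
As $H'/S\geq\eta$, we can write $S\dd\mu=S(s)\,\omega\,G\dd K$ on $m>s$, where $\omega$ is nonincreasing with values in $[0,1]$. As $\bar\eta-\rho$ is nondecreasing, there is a constant $\omega^*\in[0,1]$ with $(\bar\eta-\rho)(\omega-\omega^*)\leq0$. Therefore
\begin{equation}\label{eq:up}
\int_{m>s}(J-\rho S)\dd\mu\leq S(s)\,\omega^*\int_{m>s}(\bar\eta-\rho)G\dd K\leq\rho b .
\end{equation}

If $\kappa\leq\rho$, then \eqref{eq:low} gives $\kappa A_-\leq C+\rho b$. If $\kappa>\rho$, then $J\leq H'$ and \eqref{eq:up} give
\[
\kappa(A_-+A_+)=\int J\dd\mu\leq C+\rho A_++\rho b ,
\]
and again $\kappa A_-\leq C+\rho b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tangent}]
Set $\lambda=\eta(z)$. For a rival $j$, let $K_j$ be the distribution function of $W$, which is $\lambda$-log-concave by Lemma \ref{lem:rival}. For the outside option, set $p_0=0$ and $K_0(t)=1\{t\geq0\}$, so that $\hat K_0(t)=\min\{e^{\lambda t},1\}$ is log-concave. The threshold $M$ has distribution function
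\[
K(m)=\E\Big[\prod_{j\neq i}K_j(m+a_i-p_i-a_j+p_j)\Big].
\]
Thus $\hat K(m)$ is the expectation over $\boldsymbol a$ of $\Phi$, evaluated at an affine function of $(m,\boldsymbol a)$. By Lemma \ref{lem:product} and (P), $K$ is $\lambda$-log-concave. Lemmas \ref{lem:verify} and \ref{lem:criterion}, with $y=z$ and $\mu=\mu_i$, give \eqref{eq:tangent}.

The first-order condition is necessary because $D_i$ is differentiable. If it holds, the profit from any price above marginal cost satisfies
\[
(1/\kappa_i+\Delta)D_i(\Delta)\leq(1+\kappa_i\Delta)e^{-\kappa_i\Delta}D_i(0)/\kappa_i\leq D_i(0)/\kappa_i ,
\]
and the right-hand side is the profit at $\Delta=0$.
\end{proof}

\subsection{Theorem \ref{th:exist}}

\begin{proof}
Since $W$ is unbounded below, the assumption implies $\Pb(M<z)>0$. Hence, every seller has positive demand at all expected prices.

\emph{Step 1: There is $\kappa_0>0$ such that $\kappa_i\geq\kappa_0$ whenever $p_i\geq\max\{0,p_1,\dots,p_n\}$.} Write $M=\max_{j\neq i}(U_j+\delta_j)$, where $U_j=a_j-a_i+W^j$, $W^0=0$ and $\delta_j=p_i-p_j\geq0$. Let $d=\max_{j\neq i}\delta_j$, and let $K$, $\hat K$ and $\rho$ be as in the preceding proof.

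Choose $t_0$ with $\Pb(\max_{j\neq i}U_j\leq t_0)\geq1/2$, so that $\hat K(d+t_0)\geq1/2$. Log-concave variables have exponentially bounded tails. Considering only the alternative with $\delta_j=d$ therefore gives $\hat K(z)\leq Ce^{-\alpha d}$, for constants $C,\alpha>0$ that do not depend on prices. For $d>z-t_0$, concavity of $\log\hat K$ implies
\[
\rho(z)(d+t_0-z)\geq\alpha d-\log(2C).
\]
Hence, $\rho(z)\geq\alpha/2$ once $d$ exceeds some $d_0$. By Lemma \ref{lem:class}(a), $\mu_i$ then gives the interval $(z-1,z]$ at least $\alpha/2$ times the mass it gives to $(-\infty,z-1]$. It follows that $\kappa_i\geq\frac{\alpha}{2+\alpha}\min_{[z-1,z]}J>0$.

For $d\leq d_0$, use $\kappa_i\geq\E[J(M)1\{M<z\}]$. The right-hand side is positive and, by Fatou's lemma, lower semicontinuous in $\boldsymbol\delta$. It therefore has a positive minimum on the compact set where all $\delta_j\in[0,d_0]$.

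\emph{Step 2: Marginal profits.} Let $v_i(\boldsymbol p,\pi)=D_i(0)+(p_i-\gamma_i)D_i'(0)$, and let $\mathcal V(\boldsymbol p)$ be the set of vectors $\boldsymbol v(\boldsymbol p,\pi)$ as $\pi$ ranges over priority rules. This set is convex and compact because $\boldsymbol v$ is linear in $\pi$.

To see that $\mathcal V$ has a closed graph, let $\boldsymbol p^r\to\boldsymbol p$ and $\pi^r\to\pi$. Along a subsequence, the weak order of the numbers $p_j-p_j^r$, including $j=0$, does not depend on $r$. Let $\pi'$ rank alternatives by these numbers, largest first, and use $\pi$ for remaining ties. For each realization of valuations and all large $r$, strict comparisons at $\boldsymbol p$ are preserved at $\boldsymbol p^r$, and ties at $\boldsymbol p$ are resolved first by this weak order. Since $S$ and $J$ are bounded and continuous, $\boldsymbol v(\boldsymbol p^r,\pi^r)\to\boldsymbol v(\boldsymbol p,\pi')$.

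\emph{Step 3: Fixed point.} Choose $\bar p>\max\{0,\gamma_1,\dots,\gamma_n\}+1/\kappa_0$ and let $\mathcal P=\prod_j[\gamma_j,\bar p]$. Kakutani's theorem, applied to
\[
(\boldsymbol p,\boldsymbol v)\mapsto\big(\arg\max_{\boldsymbol p'\in\mathcal P}\boldsymbol v\cdot\boldsymbol p'\big)\times\mathcal V(\boldsymbol p),
\]
gives $\boldsymbol p\in\mathcal P$ and $\boldsymbol v\in\mathcal V(\boldsymbol p)$ such that $\boldsymbol p$ maximizes $\boldsymbol v\cdot\boldsymbol p'$. If $v_i<0$, then $p_i=\gamma_i$, where $v_i=D_i(0)>0$. If $v_i>0$, then $p_i=\bar p$, where Step 1 gives $v_i<0$. Hence $\boldsymbol v=0$, and Theorem \ref{th:tangent} shows that we have an equilibrium.

In the symmetric case, use a common price and a uniformly random priority rule. Ties with the outside option have probability zero, so $v_i$ is continuous in the common price. It is positive at marginal cost and negative at $\bar p$, and hence has a zero.
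\end{proof}

\subsection{Theorem \ref{th:costs}}

\begin{proof}
Fix a common expected price $p$ with $u=u_0+p<\bar z$. Demand still has the form \eqref{eq:demand}, with $\mu_i$ averaged over costs. The probability measure $S\dd\mu_i/D_i(0)$ is the distribution of the threshold of a consumer who buys from $i$.

A purchase occurs when $Z>u$ and $V^{(1)}>u$. By symmetry, this threshold is therefore distributed as $T=\min\{T_1,T_2\}$, where $T_1$ and $T_2$ are independent, $T_1$ is distributed as $Z$ given $Z>u$, and $T_2$ is distributed as $\max\{u,V^{(2)}\}$ given $V^{(1)}>u$. In particular, $\kappa_i=\E[\eta(T)]$.

I first prove \eqref{eq:tangent}. We may assume $\bar z<\infty$. Otherwise, condition on $c_1\geq\epsilon$, which preserves log-concavity, and let $\epsilon\to0$. Call a random variable $Y$ \emph{tame} if its distribution dominates the measure $\operatorname{Cov}(1\{Y>s\},\eta(Y))\dd s$. Because $H'\geq J$,
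\[
\Gamma(s)\leq D_i(0)\operatorname{Cov}(1\{T>s\},\eta(T)).
\]
By Lemma \ref{lem:criterion}, it suffices to show that $T$ is tame.

\emph{Step 1: A sufficient condition.} Let $K$ be bounded and nondecreasing with $K(-\infty)=0$. Suppose that it vanishes to the left of some $m_0\geq-\infty$, and that to the right of $m_0$ it is positive and absolutely continuous, with $\rho=(J/H')K'/K$ nonincreasing. Then the distribution proportional to $S\dd K$ is tame.

For $s<m_0$ the covariance is zero. For $s>m_0$, let $b=S(s)K(s)$. Let $A_+$ and $C_+$ be the integrals of $S$ and $J$ against $\mathrm dK$ over $m>s$, and let $A_-$ and $C_-$ be those over $m\leq s$. Since $J\dd K=\rho K\dd H$ to the right of $m_0$, integration by parts gives
\[
C_+\leq\rho(s)(A_++b),\qquad C_-\geq\rho(s)(A_--b).
\]
The covariance is therefore
\[
\frac{C_+A_--C_-A_+}{(A_-+A_+)^2}\leq\frac{\rho(s)\,b}{A_-+A_+}\leq\frac{S(s)K'(s)}{A_-+A_+},
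\]
and the last expression is the density at $s$.

\emph{Step 2: $T_1$ and $T_2$ are tame.} For $T_2$, take $K=H^{n-1}1\{m\geq u\}$. Then $\rho=(n-1)J/H$ is nonincreasing by Lemma \ref{lem:own}(d).

A constant $T_1$ is trivially tame. Otherwise, let $g$ be the density of $c_1$ and $c(m)=\int_m^\infty S$. Then $Z$ has density $g(c(m))S(m)$, so we take $K'(m)=g(c(m))1\{m>u\}$. The function $c$ is convex and decreasing. As long as $c(m)$ exceeds a mode of $g$, $\log g(c(m))$ is concave, and hence $K'/K$ is nonincreasing. For larger $m$, $K'$ is nonincreasing, so $K'/K$ remains nonincreasing. Finally, $J/H'$ is nonincreasing by Lemma \ref{lem:own}(c). Thus Step 1 applies.

\emph{Step 3: The minimum is tame.} Let $h_Y(s)$ be the density of the absolutely continuous part of $Y$ at $s$, divided by $\Pb(Y>s)$. Then $Y$ is tame if and only if, for almost every $s$ with $\Pb(Y>s)>0$,
\[
h_Y(s)\geq\E[\eta(Y)\mid Y>s]-\E[\eta(Y)].
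\]
Fix $s$ with $\Pb(T>s)>0$. Independently for $l=1,2$, couple $T_l$ with a variable $T_l^s\geq T_l$ that is distributed as $T_l$ given $T_l>s$. Because $\eta$ is nondecreasing,
\[
\eta(\min\{T_1^s,T_2^s\})-\eta(\min\{T_1,T_2\})\leq\sum_{l=1,2}\big(\eta(T_l^s)-\eta(T_l)\big).
\]
Taking expectations and using $h_T=h_{T_1}+h_{T_2}$ shows that $T$ is tame. This proves \eqref{eq:tangent}.

\emph{Step 4: The price.} Write $\kappa(p)=\E[\eta(T)]$. As in Theorem \ref{th:tangent}, $p$ is an equilibrium price if and only if $p\kappa(p)=1$, which is \eqref{eq:price}. For $t\geq u$,
\begin{equation}\label{eq:T2}
\Pb(T_2>t)=\frac{\Pb(V^{(2)}>t)}{\Pb(V^{(1)}>u)}=\Pb(N_t\geq2\mid N_u\geq1),
\end{equation}
where $N_t$ counts the sellers with $V^j>t$. Both $T_1$ and $T_2$ increase stochastically with $u$, so the continuous function $\kappa(p)$ is nondecreasing. Moreover, $\kappa(p)\geq\eta(u_0+p)$ if $u_0$ is finite, and $\kappa(p)$ is a positive constant otherwise. By \eqref{eq:trade}, $p\kappa(p)=1$ has exactly one solution with $u_0+p<\bar z$.

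At higher prices there is no trade, except possibly when $c_1$ is constant and $u_0+p=z$. In that case $\kappa_i=\eta(z)$, and the first-order condition fails by \eqref{eq:trade}.

Finally, $N_u$ given $N_u\geq1$ increases stochastically with $n$ and with $S(u)$, and $N_t$ is obtained by retaining each of these sellers with probability $S(t)/S(u)$. Hence, $\kappa(p)$ is nondecreasing in $n$, and $p^*$ is nonincreasing.
\end{proof}

\section{Proofs of the Propositions}

\subsection{Proposition \ref{pr:rough}}

\begin{proof}
Add independent normal noise with standard deviation $\epsilon$ to each $X_\ell$, and adjust costs so that the $\xi_\ell$ are unchanged. The new densities are regular and log-concave, so Theorem \ref{th:tangent} gives $D_i^\epsilon(\Delta)\leq D_i^\epsilon(0)e^{-\kappa^\epsilon\Delta}$. Ties that involve an uncapped $V^j$ have probability zero, and other ties are unaffected by the noise. Thus $D_i^\epsilon\to D_i$ pointwise. Since $D_i(\Delta)>0$ for small $\Delta>0$, the $\kappa^\epsilon$ remain bounded. Any limit point satisfies \eqref{eq:tangent}. As \eqref{eq:tangent} is an equality at zero, the derivatives of both sides agree there whenever $D_i'(0)$ exists.
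\end{proof}

\subsection{Proposition \ref{pr:posted}}

\begin{proof}
Let $\lambda=1/\sigma$ and $M_0=\max_{j\neq i}w_j-b_i+p_i$. Seller $i$ makes a sale at price $p_i+\Delta$ when $\sigma\varepsilon_i-\Delta>M_0-W^i$. As in the proof of Theorem \ref{th:tangent}, Lemmas \ref{lem:rival} and \ref{lem:product} and (P) show that the distribution function $F$ of $M_0$ is $\lambda$-log-concave.

The hazard rate $\eta\,(1+B/J)$ of $V$ is nondecreasing. Hence, $W^i$ is distributed as $\psi(Y)$, where $Y$ is exponential and $\psi$ is concave. Because $\hat F$ is nondecreasing and log-concave, $\hat F(m+\psi(y))$ is log-concave in $(m,y)$. By (P), $M_0-W^i$ therefore has a $\lambda$-log-concave distribution function.

The hazard rate of $\sigma\varepsilon_i$ is at most $\lambda$. Apply Lemmas \ref{lem:criterion} and \ref{lem:verify} with $\sigma\varepsilon_i$ in the role of a one-stage $V$, and let $y\to\infty$. This gives \eqref{eq:tangent} at every $p_i$. Thus log demand lies below all its tangents and is concave.

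For the example after the proposition, note that the density divided by the product of the distribution and survival functions equals $1$ for the standard logistic distribution. For the standard Gumbel distribution it equals $w/(1-e^{-w})\geq1$, where $w=e^{-z}$.
\end{proof}

\subsection{Proposition \ref{pr:fail}}

\begin{proof}
Let $a_1=a_2=0$, with no outside option. Fix $f_2$ and $c_2$, and let $q=\Pb(X_2\geq\xi_2)>0$. Let $X_1$ be normal with mean zero and standard deviation $\epsilon$, and choose $c_1$ such that $z=\xi_2+\epsilon$. A deviation now shifts $V$ by $-\Delta$, so $D_i(\Delta)=\int S(m+\Delta)\dd\mu_i$. With equal expected prices, $\mathrm d\mu_i=\mathrm dH$ below $z$ and $D_i(0)=1/2$. Since $H(z)-H(\xi_2)\geq q/3$, the Cauchy--Schwarz inequality gives
\[
-D_i'(0)\geq\int_{\xi_2}^zH'(m)^2\dd m\geq\frac{q^2}{9\epsilon}.
\]
The first-order condition therefore forces the markup, and hence the profit, to vanish as $\epsilon\to0$. In contrast, $D_1(1)\geq\Pb(V^2<z,\;V^1-1>V^2)$ remains bounded away from zero. For small $\epsilon$, raising the price by one is profitable.
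\end{proof}

\subsection{Proposition \ref{pr:statics}}

\begin{proof}
Treat $\boldsymbol\xi=(\xi_1,\dots,\xi_k)$ as a parameter and define $\kappa(p;\boldsymbol\xi)=\E[\eta(\min\{z,T_2\})]$. This is nondecreasing in $p$.

It is also nondecreasing in $\boldsymbol\xi$. Let $\boldsymbol\xi\leq\boldsymbol\xi^\circ$, and mark the corresponding functions in the same way. I claim that at every stage, $S/S^\circ$ is nonincreasing and $\eta\leq\eta^\circ$. This is trivial at stage $k$. Suppose that it holds at stage $\ell+1$. Then the ratio of the weights $\tilde S(t)1\{t<\xi_{\ell+1}\}$ and $\tilde S^\circ(t)1\{t<\xi^\circ_{\ell+1}\}$ is nonincreasing. By (T), $S/S^\circ$ is nonincreasing at stage $\ell$. Moreover, $\eta^\circ$ averages a larger nondecreasing function than $\eta$ under stochastically larger weights. This proves the claim.

Thus $z$, $\eta$, $S(u)$ and $S(t)/S(u)$ all increase with $\boldsymbol\xi$. By \eqref{eq:T2} and the last paragraph of the proof of Theorem \ref{th:costs}, so does $\kappa$. By \eqref{eq:rec}, a higher $c_\ell$ weakly lowers every component of $\boldsymbol\xi$, and hence weakly raises $p^*$.

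Now let all sellers draw prices independently from the distribution of some $P$, in an equilibrium with trade. Profit as a function of the own price is differentiable, positive at positive prices, and vanishes at infinity because $u_0$ is finite. The support of $P$ therefore has finite endpoints $0<p_L\leq p_H$, and both satisfy the first-order condition.

Consider a seller who charges $p_H$, and add $p_H$ to all reservation values. The resulting vector $\boldsymbol\xi^\circ$ solves \eqref{eq:rec} with $X_k+p_H-P$ in place of $X_k$, so $\boldsymbol\xi^\circ\geq\boldsymbol\xi$. His own $V$ is built from $\boldsymbol\xi^\circ$ and $X_k$. That of a rival is built from $\boldsymbol\xi^\circ$ and $X_k+\delta$, where $\delta=p_H-P\geq0$. At the last stage, the ratio of the rival's distribution function to his own is nondecreasing and at most one, by log-concavity. This property is preserved by capping at a common value, by adding $X_\ell$ (by (T)), and by averaging over $\delta$.

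Express effective values as quantiles of his own distribution, using the random priority to order values at the cap. His quantile is uniform. A rival's quantile has a distribution function $R$ for which $R(t)/t$ is nondecreasing. Conditional on a sale, his quantile has density proportional to $R(t)^{n-1}$ above the quantile of the outside option, and so it is stochastically larger than under $R(t)=t$. Given that it equals $t$, the best rival quantile has distribution function $(R(s)/R(t))^{n-1}\leq(s/t)^{n-1}$. The threshold of his buyers is therefore stochastically larger than if all rivals were like him, and his semi-elasticity is at least $\kappa(p_H;\boldsymbol\xi^\circ)\geq\kappa(p_H;\boldsymbol\xi)$.

The first-order condition now gives $p_H\,\kappa(p_H;\boldsymbol\xi)\leq1$, so $p_H\leq p^*$. At $p_L$ all comparisons are reversed, which gives $p_L\geq p^*$. Hence $P=p^*$.
\end{proof}

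\subsection{Proposition \ref{pr:rank}}

\begin{proof}
By \eqref{eq:trade}, there is $\bar p\in(0,z-u_0)$ with $\bar p\,\eta(u_0+\bar p)>1$. Let $\mathcal P$ be the set of prices with $0\leq p_1\leq\dots\leq p_n\leq\bar p$, and give priority by position. On $\mathcal P$, the unconstrained optimal policy follows the ranking. Seller $i$ is discovered when $V^j-p_j<z-p_i$ for all $j<i$. He therefore has positive demand, and $v_i=1-p_i\kappa_i$ is continuous on $\mathcal P$. We have $v_i>0$ at $p_i=0$. Since $M\geq u_0+p_i$, we have $v_i<0$ at $p_i=\bar p$.

If $p_i=p_{i+1}$, then $\mu_i$ and $\mu_{i+1}$ agree below $z$, and $\mu_i$ has strictly more mass at $z$, where $\eta$ is largest. Hence $\kappa_i\geq\kappa_{i+1}$, with strict inequality if $\eta$ is strictly increasing.

Brouwer's theorem, applied to the projection of $\boldsymbol p+\boldsymbol v(\boldsymbol p)$ onto $\mathcal P$, gives $\boldsymbol p\in\mathcal P$ with $\boldsymbol v\cdot(\boldsymbol p'-\boldsymbol p)\leq0$ for all $\boldsymbol p'\in\mathcal P$. Take a maximal block $i,\dots,l$ of equal prices, so that $v_i\leq\dots\leq v_l$. If its price is positive, $p_i$ can be lowered within $\mathcal P$, so $v_i\geq0$. If its price is below $\bar p$, $p_l$ can be raised, so $v_l\leq0$. These two facts exclude the prices $\bar p$ and $0$, and then force $v_i=\dots=v_l=0$. Theorem \ref{th:tangent} shows that $\boldsymbol p$ is an equilibrium. If $\eta$ is strictly increasing, two sellers with equal prices cannot both satisfy their first-order conditions.
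\end{proof}

\end{document}
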